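\documentclass{article}

\usepackage{amsmath, amssymb, amsthm, amscd}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Cl}{\mathbb{C}l}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Chkr}{Chkr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{Ind}

\newtheorem{Fact}{Fact}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Projective spectral triples, their centers, and a short proof of the local index formula}
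\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:}
D. Zhang expressed the Connes-Chern character of the projective spectral triple of an even dimensional closed oriented Riemannian manifold as an explicit sum of cyclic cocycles, and deduced that its twisted Chern character is Poincar\'e dual to the A-hat class. We give a short proof based on two embeddings of an Azumaya algebra into matrix valued functions. A local embedding turns Zhang's cochains into the ordinary Hochschild-Kostant-Rosenberg cochains. A global one shows that a periodic cyclic class is determined by its restriction to the center, where the formula becomes the signature theorem with coefficients.

\section*{Introduction}

A closed oriented Riemannian manifold $M$ of dimension $2n$ need not have a spinor bundle, but it always has an operator of Dirac type on its differential forms. That operator gives two spectral triples, according to the algebra that is allowed to act:
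\begin{enumerate}
\item The {\em signature spectral triple}, over $\A=C^\infty(M)$. Its index formula is the signature theorem with coefficients in a vector bundle.
\item The {\em projective spectral triple} $\varsigma$ of Zhang \cite{Zhang}, over the algebra $\B$ of smooth sections of the Clifford bundle. It is an ungraded version of Kasparov's fundamental class \cite{Kasparov}, and its restriction to the center $\A\subset\B$ is the first triple.
\end{enumerate}
(Algebras, forms and vector bundles are complex, and all sections are smooth.) The main theorem of \cite{Zhang} says that the Connes-Chern character $\ch[\varsigma]\in HP^0(\B)$ is represented by the sum of the cyclic cocycles
$$(a_0,\dots,a_{2m})\longmapsto (2\pi i)^{-n}\int_M\hat A(M)\,\rho_{2m}(a_0,\dots,a_{2m}),$$
where $\rho_{2m}$ is a differential form defined recursively from the Levi-Civita connection and its curvature. Our aim is to deduce this from the index formula for the first triple.

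In \cite{Zhang} the cyclicity of $\rho$ modulo exact forms is established by a long induction. A homotopy formula and a \v Cech-de Rham spectral sequence then compare $\rho$ with the generalized Connes-Hochschild-Kostant-Rosenberg (CHKR) map of Gorokhovsky \cite{Gorokhovsky} and Mathai-Stevenson \cite{MS}. Finally the class is recognized from its index pairings, using the Mathai-Stevenson isomorphisms, Poincar\'e duality in twisted K-theory and the index theorem for Clifford modules. We keep the idea of recognizing the class from index pairings, but we need only pair it with ordinary vector bundles. The induction, the homotopy formula, the spectral sequence, the Mathai-Stevenson isomorphisms and twisted K-theory all drop out. We also avoid the other standard way to compute such characters, which combines the heat kernel asymptotics of the JLO cocycle (see \cite{Rodsphon} for the algebra $\A$) with the retraction of Connes-Moscovici \cite{CM}. What the main proof quotes is stated as Facts 1--5. These are classical, and none of them concerns Azumaya bundles.

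Section \ref{prelim} fixes notation. In Section \ref{chkr} we show that $\rho$ is locally the pullback of $\frac1{k!}\tr(x_0\,dx_1\cdots dx_k)$ under an algebra homomorphism, so that its cocycle properties follow from the Leibniz rule. The homomorphism comes from the local part of the universal connection theorem of Narasimhan-Ramanan \cite{NR}, in an elementary non-unitary form (cf.\ Quillen \cite{Quillen}). It is a concrete counterpart of Connes' device for enlarging an algebra with curvature to a differential algebra \cite[\S III.3]{Connes}; see also \cite{Gorokhovsky}.

In Section \ref{center} we prove that the inclusion $\iota:\A\to\B$ induces isomorphisms in periodic cyclic theory. In algebra, comparisons of an Azumaya algebra with its center are due to Corti\~nas-Weibel \cite{CW} for cyclic homology, to Hazrat-Hoobler \cite{HH} for K-theory with the rank inverted, and to Tabuada-Van den Bergh \cite{TV} for general additive invariants. From the last two papers we take the idea of inverting the K-class of the underlying vector bundle. We carry it out with a lemma of Bass \cite[Ch.\ IX]{Bass} and Goldman's switch element \cite[Ch.\ IV]{KO}, both reproved below. As a by-product, both $\rho$ and the generalized CHKR map fit into a commutative square of isomorphisms
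$$
\begin{CD}
HP_0(\A) @>{\iota_*}>> HP_0(\B)\\
@V{\chi}VV @VV{\rho\,=\,\Chkr}V\\
H^{\ev}_{\dR}(M) @>{\wedge\,\tr e^{-\theta}}>> H^{\ev}_{\dR}(M),
\end{CD}
$$
where $\chi$ is Connes' isomorphism and $\theta$ is the curvature.

Section \ref{triple} computes the pairing of $\varsigma$ with vector bundles. In Section \ref{formula} we obtain Zhang's theorem and his formulas for the twisted Chern characters, with no spin or spin$^c$ hypothesis.

\section{Azumaya bundles, K-theory, and cyclic cohomology}\label{prelim}

Let $M$ be a closed oriented manifold and $\A=C^\infty(M)$. An {\em Azumaya bundle} of rank $r<\infty$ is a smooth locally trivial bundle of algebras $A$ with fibre $\M_r(\C)$. Put $\B=\Gamma(A)$, let $\iota:\A\to\B$ be the inclusion of the scalars, and let $\tr:\Omega(M,A)\to\Omega(M)$ be the fibrewise matrix trace, so that $\tr 1=r$.

Fix a connection $\nabla$ on $A$ which is a derivation for the product. Derivations of $\M_r(\C)$ are inner, so in a local trivialization $\nabla=d+[\alpha,\,\cdot\,]$ with $\alpha$ a traceless matrix of $1$-forms. Then
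$$\theta=d\alpha+\alpha^2$$
is the only traceless $2$-form with $\nabla^2=[\theta,\,\cdot\,]$, and is therefore a global element of $\Omega^2(M,A)$. It is denoted by $\sigma(\Omega)$ in \cite{Zhang}.

For a unital Fr\'echet algebra $\mathcal C$ we use the chains $\mathcal C^{\hat\otimes(k+1)}$, the Hochschild boundary $b$, and the operators
\begin{gather*}
\lambda(a_0,\dots,a_k)=(-1)^k(a_k,a_0,\dots,a_{k-1}),\qquad s(a_0,\dots,a_k)=(1,a_0,\dots,a_k),\\
B=(1-\lambda)\,s\,(1+\lambda+\dots+\lambda^k).
\end{gather*}
The group $HP_0(\mathcal C)$ is the even homology of $b+B$ on infinite sequences of chains, and $HP^0(\mathcal C)$ is the even cohomology on finite sequences of continuous cochains. A {\em cyclic cocycle} is a cochain that vanishes on the images of $b$ and $1-\lambda$. It then vanishes on the image of $B$, so a finite sum of even cyclic cocycles has a class in $HP^0(\mathcal C)$.

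Let $\Tr$ be the generalized trace from chains on $\M_N(\mathcal C)=\mathcal C\otimes\M_N(\C)$ to chains on $\mathcal C$:
$$\Tr(a_0\otimes m_0,\dots,a_k\otimes m_k)=\tr(m_0\cdots m_k)\,(a_0,\dots,a_k).$$
The Chern character $\ch[p]\in HP_0(\mathcal C)$ of an idempotent matrix $p$ over $\mathcal C$ is natural in $\mathcal C$. Modulo the image of $1-\lambda$, the components of its standard representative are
$$\ch^\lambda_{2m}(p)=(-1)^m\frac{(2m)!}{m!}\Tr(p^{\otimes(2m+1)}).$$

\begin{Fact}[{\cite[\S III.1]{Connes}, \cite[\S\S1.2, 2.2, 4.1]{Loday}}]\label{morita}
The chain map $\Tr$ induces isomorphisms on $HP_0$ and $HP^0$. Inner automorphisms induce the identity on both groups.
\end{Fact}

\begin{Fact}[{\cite{AH}, \cite[Ch.\ 9]{Husemoller}}]\label{ktheory}
The topological Chern character is a ring isomorphism $K^0(M)\otimes\Q\to H^{\ev}(M,\Q)$. An element of $K^0(M)$ of rank greater than $\dim M$ is the class of a vector bundle, which is unique up to isomorphism.
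\end{Fact}

For a vector bundle $E$ with curvature $F$ we write $\ch(E)=\tr e^{-F}$, as in \cite{BGV}. In each degree its class is a fixed nonzero multiple of the topological Chern character. So the classes $\ch(E)$ span $H^{\ev}_{\dR}(M)$. Every $E$ is the image of a projection, that is, of a self-adjoint idempotent matrix over $\A$. We represent $H_{\ev}(M,\C)$ by closed currents.

\begin{Fact}[{Connes \cite[Part II, Theorem 46]{NDG}; see also \cite{Pflaum}}]\label{connes}
The map $\chi(f_0,\dots,f_k)=\frac1{k!}f_0\,df_1\cdots df_k$ and its transpose induce isomorphisms
$$\chi:HP_0(\A)\to H^{\ev}_{\dR}(M),\qquad \chi^*:H_{\ev}(M,\C)\to HP^0(\A).$$
If $E$ is the image of a projection $p$ over $\A$, then $\chi(\ch[p])=[\ch(E)]$.
\end{Fact}

\section{A local model for the Connes-Hochschild-Kostant-Rosenberg map}\label{chkr}

\begin{defn}[\cite{Zhang}]
Set $\psi_{-1}=0$, $\psi_0=1$, $\psi_1(a)=\nabla a$, and for $k\ge2$
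\begin{equation}\label{recursion}
\psi_k(a_1,\dots,a_k)=(\nabla a_1)\,\psi_{k-1}(a_2,\dots,a_k)+a_1\theta a_2\,\psi_{k-2}(a_3,\dots,a_k).
\end{equation}
The continuous map $\rho_k:\B^{\hat\otimes(k+1)}\to\Omega^k(M)$ is
$$\rho_k(a_0,\dots,a_k)=\frac1{k!}\tr\big(a_0\,\psi_k(a_1,\dots,a_k)\big).$$
\end{defn}

\begin{lem}\label{local}
Let $U$ be a coordinate chart over which $A$ is trivial. There is a homomorphism $a\mapsto\tilde a$, not required to be unital, from $\B$ to an algebra of matrix valued functions on $U$ such that
$$\rho_k(a_0,\dots,a_k)|_U=\frac1{k!}\tr(\tilde a_0\,d\tilde a_1\cdots d\tilde a_k)\qquad\text{for all }k\ge0.$$
\end{lem}

\begin{proof}
Write $\alpha=\sum_{i=1}^q\alpha_i\,dx^i$. Form the following row and column of $r\times r$ blocks:
$$u=\Big(1-\sum_i x^i\alpha_i,\ \alpha_1,\ \dots,\ \alpha_q\Big),\qquad v=(1,\ x^1,\ \dots,\ x^q)^{\mathsf T}.$$
Then $uv=1$ and $u\,dv=\alpha$. In particular $\tilde a=vau$ defines a homomorphism. Differentiating the two identities shows that $\eta=du+\alpha u$ satisfies $\eta v=0$ and $\eta\,dv=\theta$. From $d\tilde a=dv\,a\,u+v\,da\,u+v\,a\,du$ we get
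$$u\,d\tilde a=(\nabla a)\,u+a\,\eta,\qquad \eta\,d\tilde a=\theta a\,u.$$
Thus the products $u\,d\tilde a_1\cdots d\tilde a_k\,v$ satisfy (\ref{recursion}). They equal $1$ for $k=0$ and $\nabla a_1$ for $k=1$, so they equal $\psi_k(a_1,\dots,a_k)$ for every $k$. Multiply by $a_0$ and take the trace.
\end{proof}

\begin{prop}\label{cocycle}
We have $\rho\circ b=0$ and $\rho\circ B=d\circ\rho$. For every closed form $\omega$, each cochain $\int_M\omega\,\rho_k$ is a cyclic cocycle on $\B$.
\end{prop}

\begin{proof}
On a chart, Lemma \ref{local} and the Leibniz rule give
\begin{align*}
k!\,\rho_k\big(b(a_0,\dots,a_{k+1})\big)&=(-1)^k\tr\,[\tilde a_0\,d\tilde a_1\cdots d\tilde a_k,\ \tilde a_{k+1}]=0,\\
k!\,\rho_k\big((1-\lambda)(a_0,\dots,a_k)\big)&=(-1)^{k-1}\tr\big((d\tilde a_k\,\tilde a_0+\tilde a_k\,d\tilde a_0)\,d\tilde a_1\cdots d\tilde a_{k-1}\big),
\end{align*}
where $k\ge1$ in the second line. That line says
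\begin{equation}\label{cyclic}
\rho_k\big((1-\lambda)(a_0,\dots,a_k)\big)=\frac{(-1)^{k-1}}{k}\,d\rho_{k-1}(a_ka_0,a_1,\dots,a_{k-1}).
\end{equation}
Both sides of (\ref{cyclic}) are globally defined, so it holds on $M$, and Stokes' theorem gives the cyclicity. It also implies $d\rho_k\lambda=d\rho_k$ and $\rho_{k+1}(1-\lambda)s=\frac1{k+1}d\rho_k\lambda$. Hence $\rho_{k+1}B=d\rho_k$.
\end{proof}

Since $\rho_k=0$ for $k>\dim M$, we obtain a map $\rho:HP_0(\B)\to H^{\ev}_{\dR}(M)$ and its transpose $\rho^*:H_{\ev}(M,\C)\to HP^0(\B)$. The next computation is essentially the one in \cite{Zhang}.

\begin{prop}\label{idempotent}
Let $p\in\M_l(\B)$ be an idempotent and $T_p=p(\nabla p)^2+p\theta p$. Then $\rho(\ch[p])$ is represented by the closed form
\begin{equation}\label{chp}
\sum_m\rho_{2m}(\ch^\lambda_{2m}(p))=\tr(p\,e^{-T_p}).
\end{equation}
If $p\in\M_l(\A)$ has image $E$, this form equals $\tr(e^{-\theta})\ch(E)$.
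\end{prop}

\begin{proof}
By (\ref{cyclic}), the left side of (\ref{chp}) differs from a representative of $\rho(\ch[p])$ by an exact form. The map $\rho\circ\Tr$ is the map $\rho$ of the bundle $\M_l(A)$ with the entrywise connection. Differentiating $p^2=p$ shows that $p(\nabla p)p=0$ and that $p$ commutes with $(\nabla p)^2$. So two applications of (\ref{recursion}) give
$$p\,\psi_k(p,\dots,p)=T_p\,p\,\psi_{k-2}(p,\dots,p)\qquad(k\ge2).$$
Hence $\rho_{2m}(\ch^\lambda_{2m}(p))=\frac{(-1)^m}{m!}\tr(p\,T_p^m)$, which is (\ref{chp}). If $p\in\M_l(\A)$, then $T_p$ is the sum of the commuting forms $\theta\otimes p$ and $1\otimes F$, where $F=p(dp)^2$ is the curvature of $E$. Thus $p\,e^{-T_p}=e^{-\theta}\otimes p\,e^{-F}$.
\end{proof}

\section{Reduction to the center}\label{center}

\begin{lem}\label{embedding}
There are an integer $N\ge1$, a continuous unital $\A$-linear homomorphism $j:\B\to\M_N(\A)$ and an invertible $w\in\M_N(\B)$ such that
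$$j(a)=w\,(a\otimes1_N)\,w^{-1}\quad\text{in }\M_N(\B),\qquad\text{for all }a\in\B.$$
\end{lem}

\begin{proof}
The Chern character of the vector bundle $A$ is $r^2$ plus a nilpotent class. By Fact \ref{ktheory}, $[A]$ is a unit of $K^0(M)\otimes\Q$, so $[A]\,\xi=N$ for some $\xi\in K^0(M)$ and $N\ge1$. After multiplying $\xi$ and $N$ by a large integer we may assume that $\xi$ has rank greater than $\dim M$. By Fact \ref{ktheory} again, $\xi=[W]$ for a vector bundle $W$, and $A\otimes W\cong M\times\C^N$. Left multiplication on the first factor is then a unital morphism of algebra bundles
$$j:A\to\End(A\otimes W)\cong M\times\M_N(\C).$$

Let $\tau\in\M_r(\C)\otimes\M_r(\C)$ be the operator exchanging the factors of $\C^r\otimes\C^r$. It satisfies $\tau^2=1$ and $\tau(a\otimes1)\tau=1\otimes a$. It commutes with every $g\otimes g$, and all automorphisms of $\M_r(\C)$ are inner, so $\tau$ defines a global section of $A\otimes A$. Apply $\id\otimes j$ to the two identities and take $w=(\id\otimes j)(\tau)$.
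\end{proof}

\begin{thm}\label{detect}
The maps $\iota_*:HP_0(\A)\to HP_0(\B)$ and $\iota^*:HP^0(\B)\to HP^0(\A)$ are isomorphisms. A class in $HP^0(\B)$ is determined by its pairings with the classes $\ch[p]$, where $p$ runs over the projections in the algebras $\M_l(\A)$.
\end{thm}

\begin{proof}
The diagonal embedding $a\mapsto a\otimes1_N$ followed by $\Tr$ multiplies every chain by $N$. The composite $\A\to\B\to\M_N(\A)$ of $\iota$ and $j$ is the diagonal embedding of $\A$. The composite $\B\to\M_N(\A)\to\M_N(\B)$ is conjugate to the diagonal embedding of $\B$, by Lemma \ref{embedding}. So, by Fact \ref{morita}, the chain map $N^{-1}\Tr\circ j$ induces inverses of $\iota_*$ and $\iota^*$.

Suppose that $\varphi\in HP^0(\B)$ vanishes on all the stated classes. By Fact \ref{connes}, $\iota^*\varphi=\chi^*Z$ for a homology class $Z$ that vanishes on every $\ch(E)$. These span $H^{\ev}_{\dR}(M)$. Hence $Z=0$, and so $\varphi=0$.
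\end{proof}

The rest of this section is needed only to express the main theorem in terms of twisted Chern characters. Those are defined by means of the chain map \cite{Gorokhovsky,MS}
$$\Chkr(a_0,\dots,a_k)=\int_{\Delta^k}\tr\big(a_0\,e^{-t_0\theta}(\nabla a_1)e^{-t_1\theta}\cdots(\nabla a_k)e^{-t_k\theta}\big)\,dt_1\cdots dt_k$$
from the periodic complex of $\B$ to $(\Omega(M),d)$. Here $\Delta^k$ is the simplex $t_i\ge0$, $\sum t_i=1$, of volume $1/k!$.

\begin{cor}\label{compare}
The maps $\rho$ and $\Chkr$ induce the same isomorphism $HP_0(\B)\to H^{\ev}_{\dR}(M)$. Their transposes induce the same isomorphism $H_{\ev}(M,\C)\to HP^0(\B)$.
\end{cor}

\begin{proof}
Scalar forms commute with $\theta$, so $\Chkr\circ\iota=\tr(e^{-\theta})\,\chi$ on chains. The closed form $\tr(e^{-\theta})$ has constant term $r$ and is therefore invertible. By Fact \ref{connes} and Theorem \ref{detect}, $\Chkr$ and $\Chkr^*$ are isomorphisms. By Proposition \ref{idempotent}, $\rho$ and $\Chkr$ agree on $\ch[p]$ for every projection $p$ over $\A$. These classes span $HP_0(\B)$, because $\iota_*$ is onto, and they separate $HP^0(\B)$. Thus $\rho=\Chkr$ and $\rho^*=\Chkr^*$.
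\end{proof}

\section{The projective spectral triple and the signature operator}\label{triple}

From now on $M$ is Riemannian of dimension $2n$, and $A=\Cl(T^*M)$ with its Levi-Civita connection, so that $r=2^n$. Let $e_1,\dots,e_{2n}$ be an oriented local orthonormal frame, with $e_je_k+e_ke_j=-2\delta_{jk}$. We identify $A$ with the exterior bundle in the usual way. Let $R$ be the Riemannian curvature, and put
$$\hat A(M)=\det\nolimits^{1/2}\frac{R/2}{\sinh(R/2)},\qquad L(M)=2^n\det\nolimits^{1/2}\frac{R/2}{\tanh(R/2)}.$$

\begin{defn}[\cite{Zhang}]
The {\em projective spectral triple} $\varsigma=(\B,\mathcal H,D,\gamma)$ has $\B$ acting on $\mathcal H=\Omega(M)$ by left Clifford multiplication. On a $k$-form $h$,
\begin{align*}
Dh&=(-1)^k(d-d^*)h=\sum_j(\nabla_{e_j}h)\,e_j,\\
\gamma h&=i^{-n}(-1)^{k(k+1)/2}*h=i^n\,h\,e_{2n}\cdots e_1.
\end{align*}
\end{defn}

The operator $D$ is elliptic and essentially self-adjoint, and $[D,a]h=\sum_j(\nabla_{e_j}a)\,h\,e_j$. So the following fact applies to $\varsigma$. It is all that we use about $\ch[\varsigma]$.

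\begin{Fact}[{\cite[Part I]{NDG}, \cite[\S\S IV.1--2]{Connes}}]\label{pairing}
Let $\varsigma$ be a finitely summable even spectral triple over a unital Fr\'echet $*$-algebra $\mathcal C$, such that the bounded operators $a$ and $[D,a]$ depend continuously on $a\in\mathcal C$. Its Connes-Chern character $\ch[\varsigma]\in HP^0(\mathcal C)$ satisfies
$$\langle\ch[\varsigma],\ch[p]\rangle=\ind(pDp)$$
for every projection $p\in\M_l(\mathcal C)$. The index is taken from the $+1$ to the $-1$ eigenspace of $\gamma$ in $p\mathcal H^l$.
\end{Fact}

\begin{Fact}[{Signature theorem with coefficients \cite{ABP}, \cite[\S4.1]{BGV}}]\label{signature}
Grade $\Omega(M)$ by the involution equal to $i^{n+k(k-1)}*$ on $k$-forms. The operator $d+d^*$, twisted by a Hermitian bundle $E$ with a Hermitian connection, has index
$$(2\pi i)^{-n}\int_M L(M)\ch(E).$$
\end{Fact}

The next lemma is the classical formula for the character of the spin representation.

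\begin{lem}\label{spin}
$\hat A(M)\,\tr(e^{-\theta})=L(M)$.
\end{lem}

\begin{proof}
For a real skew-symmetric matrix $X$, the element $\mu(X)=\frac14\sum_{j,k}(Xe_j,e_k)\,e_je_k$ is the unique traceless one with $[\mu(X),e]=Xe$ for all vectors $e$. Hence $\theta=\mu(R)$. In an orthonormal basis that puts $X$ in block form, $\mu(X)=\frac12\sum_j y_j\,e_{2j-1}e_{2j}$, where $\pm iy_j$ are the eigenvalues of $X$. The elements $e_{2j-1}e_{2j}$ commute and have square $-1$, and every nonempty product of distinct ones is traceless. Therefore
$$\tr e^{-\mu(X)}=2^n\prod_j\cos(y_j/2)=2^n\det\nolimits^{1/2}\cosh(X/2).$$
This is an identity of power series in the entries of $X$, so we may substitute $R$ for $X$.
\end{proof}

\begin{prop}\label{bundles}
If $p\in\M_l(\A)$ is a projection with image $E$, then
$$\langle\ch[\varsigma],\ch[p]\rangle=(2\pi i)^{-n}\int_M\hat A(M)\,\tr(e^{-\theta})\ch(E).$$
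\end{prop}

\begin{proof}
Let $J$ act on $k$-forms by $(-1)^{k(k-1)/2}$. It is a parallel $\A$-linear unitary involution that reverses Clifford products. Hence, on a $k$-form $h$,
$$JDJh=\sum_je_j\nabla_{e_j}h=(d+d^*)h,\qquad J\gamma Jh=i^ne_1\cdots e_{2n}\,h=i^{n+k(k-1)}*h.$$
As $J$ commutes with $p$, it carries $pDp$ to the signature operator twisted by $E$ with the connection $p\circ d$. Apply Facts \ref{pairing} and \ref{signature} and Lemma \ref{spin}.
\end{proof}

\section{The local index formula}\label{formula}

\begin{thm}[{Zhang \cite[Theorem 8.1]{Zhang}}]\label{main}
Let $M$ be any closed oriented Riemannian manifold of dimension $2n$. The cochains
$$\varphi_{2m}(a_0,\dots,a_{2m})=(2\pi i)^{-n}\int_M\hat A(M)\,\rho_{2m}(a_0,\dots,a_{2m})$$
are cyclic cocycles on $\B=\Gamma(\Cl(T^*M))$, and $\varphi=\sum_{m=0}^n\varphi_{2m}$ represents $\ch[\varsigma]\in HP^0(\B)$.
\end{thm}

\begin{proof}
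The form $\hat A(M)$ is closed, so the $\varphi_{2m}$ are cyclic cocycles by Proposition \ref{cocycle}. For a projection $p\in\M_l(\A)$ with image $E$, Propositions \ref{idempotent} and \ref{bundles} give
$$\langle[\varphi],\ch[p]\rangle=(2\pi i)^{-n}\int_M\hat A(M)\,\tr(e^{-\theta})\ch(E)=\langle\ch[\varsigma],\ch[p]\rangle.$$
By Theorem \ref{detect}, $[\varphi]=\ch[\varsigma]$.
\end{proof}

Now let $p$ be any projection in $\M_l(\B)$. The twisted Chern characters of $p$ and $\varsigma$ are
$$\ch_{W_3}[p]=\Chkr(\ch[p]),\qquad\ch_{W_3}[\varsigma]=(\Chkr^*)^{-1}\ch[\varsigma].$$
The subscript refers to the Dixmier-Douady class $W_3(M)$ of the Clifford bundle. Under right multiplication $p\mathcal H^l$ is a Clifford module, and we write $\ch(p\mathcal H^l/\mathcal S)$ for its relative Chern character \cite[\S4.1]{BGV}.

\begin{cor}[{\cite[Theorem 8.2 and Corollary 8.3]{Zhang}}]\label{twisted}
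We have $\ch[\varsigma]=\rho^*\ch_{W_3}[\varsigma]$, and
\begin{align*}
\ch_{W_3}[\varsigma]&=(2\pi i)^{-n}\,[\hat A(M)]\frown[M],\\
\ch_{W_3}[p]&=\Big[\sum_m\rho_{2m}(\ch^\lambda_{2m}(p))\Big]=[\tr(p\,e^{-T_p})]=[\ch(p\mathcal H^l/\mathcal S)].
\end{align*}
Consequently
$$\ind(pDp)=(2\pi i)^{-n}\int_M\hat A(M)\,\tr(p\,e^{-T_p}).$$
\end{cor}

\begin{proof}
Theorem \ref{main} says that $\rho^*$ sends $(2\pi i)^{-n}[\hat A(M)]\frown[M]$ to $\ch[\varsigma]$. Together with Corollary \ref{compare}, Proposition \ref{idempotent} and Fact \ref{pairing}, this gives everything except the comparison with the relative Chern character.

The Clifford connection $p\circ\nabla$ on $p\mathcal H^l$ has curvature $h\mapsto T_ph-h\theta$. The term $-h\theta=\frac14\sum_{j,k}(Re_j,e_k)\,h\,e_ke_j$ is the spinor curvature for the right Clifford action. So the twisting curvature is left multiplication by $T_p$. Since $\gamma$ is the chirality operator of the right action, $\ch(p\mathcal H^l/\mathcal S)$ is by definition $2^{-n}$ times the trace of left multiplication by $e^{-T_p}$ on the bundle $pA^l$. A matrix in $\M_{2^n}(\C)$ has $2^n$ columns, so that trace is $2^n\tr(p\,e^{-T_p})$.
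\end{proof}

\begin{remark}
The constants above differ from those of \cite[\S8]{Zhang} only by normalization. There the factor $(2\pi i)^{-n}$ of the index theorem is suppressed, and traces are taken on the exterior bundle, which multiplies $\tr$, $\rho$ and $\Chkr$ by $2^n$. With those conventions $\varphi_{2m}=2^{-n}\int_M\hat A(M)\rho_{2m}$, and the two twisted Chern characters become $2^{-n}[\hat A(M)]\frown[M]$ and $2^n\ch(p\mathcal H^l/\mathcal S)$. Zhang also studies $\rho$ on odd periodic homology and for bundles of infinite rank. Those auxiliary results play no part in the local index formula, and we have not treated them.
\end{remark}

\end{document}
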